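\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{{\cal H}}
\newcommand{\ran}{\mathop{\rm ran}}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\dirac}{\partial\!\!\!/}
\newcommand{\result}[2]{\par\medskip\noindent{\bf (#1)} {\em #2}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Sharp Bounds on Fermion Doubling in the Spectral Triples of Chiral Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper we ask whether fermion doubling in noncommutative geometry can be avoided by some other choice of Hilbert space and Dirac operator. In the euclidean theory it cannot. We prove that a spectral triple whose action contains $N$ Weyl fermions of given chirality and gauge representation needs at least $11N/4$ components for them, against the physical $2N$. No tensor product, grading, rotation invariance or locality of the Dirac operator is assumed. The full doubling, $4N$, is forced if the Dirac operator reproduces the metric within a factor smaller than $1/\cos(\pi/8)$. For $N\le3$ it is also forced by the first order and dimension axioms. The two constants and the range $N\le 3$ are optimal. Under either hypothesis the usual 360 components are the minimum for a real spectral triple of the minimal Standard Model.
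\end{abstract}

\section{Introduction}

In noncommutative geometry \cite{Book} a space is specified by an algebra ${\cal A}$, a Hilbert space $\Hs$ on which it acts, and a selfadjoint operator $D$ which carries the metric. The product of a four dimensional manifold with a suitable finite space yields the Standard Model (SM), Higgs field included, and through the spectral action its coupling to gravity \cite{Real,CC,CCM}. A recent survey is \cite{CK}.

The vectors of $\Hs$ are meant to be the fermion fields, but there are too many of them. Lizzi, Mangano, Miele and Sparano \cite{LMMS} observed that in the product geometry each Weyl fermion has a mirror partner, with the same gauge quantum numbers and opposite chirality, and that both are repeated in the charge conjugate sector. The minimal SM is thus built on 360 complex components instead of 90. These authors tried to project out the mirror states at several stages of the construction and found each attempt unsatisfactory. They suggested that a Hilbert space of a different form might be needed.

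Most later work keeps the product and deals with the action. Gracia-Bond\'{\i}a, Iochum and Sch\"ucker \cite{GIS} showed that a symmetrized scalar product, with the lorentzian charge conjugation, restores the Yang--Mills terms after the projection. Barrett \cite{Barrett} and Connes \cite{Connes06,CCM} removed the mirror states from the fermionic action by changing the KO-dimension. D'Andrea, Kurkov and Lizzi \cite{DKL} removed the remaining doubling after Wick rotation, and Besnard \cite{Besnard} proved a uniqueness theorem for Barrett's prescription. In all these approaches the mirror states stay in the space on which $D$ acts. Bochniak and Sitarz \cite{BS,BSZ} work on the physical space itself, but with an operator which is not that of a euclidean spectral triple. To our knowledge it has not been decided whether some other triple could do without mirror states, or with fewer of them.

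There is a familiar reason to expect doubling. The euclidean Weyl operator reverses chirality, so its expectation value on a Weyl spinor vanishes \cite{GIS}. This argument presupposes that $\Hs$ carries a chirality operator, or an action of ${\rm Spin}(4)$, under which the fields transform in the usual way. A general triple need have neither, and we will see that the expected count is then false. Part of the mirror states can really be dispensed with, and the question is how many.

We answer it with a counterpart, for spectral triples, of the Nielsen--Ninomiya theorem \cite{NN}. Consider $N$ Weyl fermions with the same chirality and gauge representation, and count components per gauge index.
\begin{itemize}
\item Every triple containing their action has at least $11N/4$ components.
\item If $D$ satisfies the first order and dimension axioms, the number of components is a multiple of four. For $N\le3$ it is therefore at least $4N$.
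\item If $\|[D,f]\|\le\kappa\|df\|_\infty$ with $\kappa<1/\cos(\pi/8)\simeq1.082$, it is at least $4N$ for every $N$. For $\kappa=1$ the tensor product form of the fermion sector, which is assumed in \cite{LMMS}, can be derived.
\end{itemize}
Explicit triples show that neither constant can be improved, and that the bound $4N$ in the second statement fails for every $N\ge4$.

Section 2 defines what it means for a triple to contain Weyl fermions. In section 3 we prove the first two statements for a single multiplet, and then apply them to the SM. Section 4 deals with the metric condition and section 5 with the examples. Section 6 contains the conclusions.

\section{Spectral Triple, the Weyl Action and the Number of Fermion Components}

Let $M$ be a closed connected riemannian spin manifold of dimension four, with spinor bundle $S=S^+\oplus S^-$. In suitable local frames, Clifford multiplication by a real covector $\xi$ is
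\begin{equation}
\gamma(\xi)=\begin{pmatrix}0&w(\xi)^*\\ w(\xi)&0\end{pmatrix},\qquad
w(\xi)=\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix},
\label{gamma}
\end{equation}
with $\alpha=\xi_4+i\xi_3$ and $\beta=\xi_2+i\xi_1$. We have $\{\gamma(\xi),\gamma(\xi')\}=2\,\xi\cdot\xi'$. The product of the four matrices of an orthonormal frame is $\pm\gamma_5$, where $\gamma_5={\rm diag}(1,-1)$.

We consider spectral triples $({\cal A},\Hs,D)$ whose algebra contains the real smooth functions on $M$. For each such function the operator
\begin{equation}
T_f=i[D,f]
\end{equation}
is bounded and selfadjoint. The compact group $G$ of constant gauge transformations acts unitarily on $\Hs$ and commutes with the functions. Of a real structure $J$, when there is one, we only use that it is antiunitary and commutes with $G$ and with the real functions. The customary choice
\begin{equation}
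\Hs=L^2(S)\otimes\Hs_F,\qquad D=\dirac\otimes1+\gamma_5\otimes D_F
\label{product}
\end{equation}
has $T_f=\gamma(df)\otimes1$. We do not assume (\ref{product}).

Let $\rho$ be an irreducible representation of $G$ on $V_\rho$. The euclidean action of $N$ Weyl fermions in this representation is $\langle\chi,(W+B)\psi\rangle$. Here $\psi$ and $\chi$ are independent sections of $S^+\otimes\C^N\otimes V_\rho$ and $S^-\otimes\C^N\otimes V_\rho$, with $\chi^\dagger$ in the role of $\bar\psi$. The Weyl operator $W$ obeys $i[W,f]=w(df)\otimes1$, and $B$ contains no derivatives.

To obtain this action from the triple one has to place $\psi$ and $\chi$ in $\Hs$. This is done by bounded linear maps
\begin{equation}
\iota_\pm:L^2(S^\pm\otimes\C^N\otimes V_\rho)\to\Hs
\end{equation}
which commute with the functions and with $G$, and one requires $\langle\iota_-\chi,D\iota_+\psi\rangle=\langle\chi,(W+B)\psi\rangle$ on smooth fields. Subtracting this identity for the pair $(f\chi,\psi)$ from the one for $(\chi,f\psi)$ gives
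\begin{equation}
\iota_-^*\,T_f\,\iota_+=w(df)\otimes1 .
\label{weyl}
\end{equation}
This consequence is all we need. We say that the triple {\em carries $N$ Weyl fermions in $\rho$} when there are maps $\iota_\pm$ satisfying (\ref{weyl}).

The definition includes the pfaffian action $\frac12\langle J\Psi,D\Psi\rangle$ of \cite{Connes06,CCM}. In that case $\iota_-$ is the antilinear map which places $\bar\psi$ in $\Hs$, followed by $J$. The opposite chirality is covered by reversing the orientation of $M$.

To count components, fix a unit vector $v\in V_\rho$ and restrict $\iota_\pm$ to the fields proportional to it. The gauge index then disappears, and we define
\begin{equation}
\iota:L^2(S\otimes\C^N)\to\Hs,\qquad \iota(\psi,\chi)=\iota_+\psi+\iota_-\chi .
\end{equation}
The operator $K=\iota^*\iota$ commutes with the functions, so it is multiplication by a bounded measurable matrix $K(x)\ge0$ of size $4N$. Its rank $r(x)$ is the number of independent components of $\Hs$ which the fields occupy at $x$.

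Suppose in particular that $\Hs=L^2(E)$ for a hermitian vector bundle $E$ on which $G$ acts fibrewise, and let $m_\rho$ be the multiplicity of $\rho$ in a fibre. The restricted maps are then measurable bundle maps into the subbundle ${\rm Hom}_G(V_\rho,E)\otimes v$, of rank $m_\rho$. Hence, almost everywhere,
\begin{equation}
m_\rho\ge r(x).
\label{mr}
\end{equation}
The physical count is $r=2N$, while the product (\ref{product}) has $r=4N$.

Two further hypotheses will be used, separately and only where stated.

\medskip\noindent
{\bf (L)} $\Hs=L^2(E)$, with $G$ acting smoothly on the fibres. On smooth sections $D$ is a first order differential operator with smooth coefficients, whose symbol commutes with $G$. The number ${\cal N}(\lambda)$ of eigenvalues of $|D|$ not exceeding $\lambda$ is $O(\lambda^4)$.

\medskip\noindent
{\bf (M)} The maps $\iota_\pm$ are isometries, and $\|T_f\|\le\kappa\|df\|_\infty$ for all real smooth $f$.

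\medskip
Hypothesis (L) is the concrete form of the finiteness, first order and dimension axioms \cite{Real,Rec}. The first order condition makes $T_f$ commute with $J{\cal A}J^{-1}$. Conjugating by $J$, it commutes with ${\cal A}$ too, hence with the functions and with $G$. We do not assume ellipticity or orientability.

Hypothesis (M) says that the fields are canonically normalized and that $D$ measures lengths nearly correctly. By (\ref{weyl}) we have $\|T_f\|\ge\|df\|_\infty$, so $\kappa\ge1$. The spectral distance $\sup\{|f(x)-f(y)|:\|T_f\|\le1\}$ then lies between $d(x,y)/\kappa$ and the geodesic distance $d(x,y)$. Here $D$ may be nonlocal. The product (\ref{product}) satisfies (L), and (M) with $\kappa=1$.

\section{Lower bounds on the Hilbert space in chiral gauge models}

We first treat one multiplet, and then add up the multiplets of the SM.

\subsection{A single chiral multiplet}

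We begin with (\ref{weyl}) alone. Let $(\psi,\chi)$ and $(\psi',\chi')$ lie in the kernel of $\iota$, so that $\iota_+\psi=-\iota_-\chi$ and $\iota_+\psi'=-\iota_-\chi'$. Since $T_f$ is selfadjoint,
\begin{equation}
\langle\chi',w(df)\psi\rangle=\langle\iota_-\chi',T_f\iota_+\psi\rangle
=\langle\iota_+\psi',T_f\iota_-\chi\rangle=\langle w(df)\psi',\chi\rangle .
\label{sym}
\end{equation}
The kernel of $\iota$ consists of all square integrable sections with values in $\ker K(x)$, so (\ref{sym}) holds pointwise almost everywhere. Finitely many differentials $df$ span the cotangent space at every point. Outside one null set we may therefore replace $df$ by an arbitrary $\xi$.

Fix $x$ outside this set. Put $U=\ker K(x)$ and $k=\dim U=4N-r(x)$, and let $a,b:U\to\C^2\otimes\C^N$ be the two chiral components. Equation (\ref{sym}) says that
\begin{equation}
b^*\,(w(\xi)\otimes1)\,a\quad\mbox{is hermitian for every }\xi .
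\label{herm}
\end{equation}
If $\iota_+\psi=0$, then (\ref{weyl}) gives $w(df)\psi=0$ for all $f$, so $\psi=0$. The same holds for $\iota_-$. Thus the diagonal blocks of $K(x)$ are invertible almost everywhere, and we may assume that $a$ and $b$ are injective.

Write $a=(a_1,a_2)$ and $b=(b_1,b_2)$ with $a_i,b_i:U\to\C^N$. Inserting (\ref{gamma}) in (\ref{herm}) and comparing the coefficients of $\alpha$ and of $\bar\beta$, we find
\begin{equation}
b_1^*a_1=a_2^*b_2,\qquad b_2^*a_1=-a_2^*b_1 .
\label{rel}
\end{equation}
For a unit vector $z\in\C^2$ set $a_z=z_1a_1+z_2a_2$, $F_z=\ker a_z$ and $z^\perp=(-\bar z_2,\bar z_1)$. The set of matrices $w(\xi)$ is preserved by right multiplication by $SU(2)$. Hence (\ref{rel}) also holds with $(a_z,a_{z^\perp})$ in place of $(a_1,a_2)$. Applying it to vectors of $F_z$ gives
\begin{equation}
b_1F_z+b_2F_z\ \perp\ \ran a_{z^\perp}.
\label{perp}
\end{equation}

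Now take $y$ parallel to neither $z$ nor $z^\perp$. The sum $F=F_z+F_y$ is direct, because $a$ is injective. Each $a_i$ is a linear combination of $a_z$ and $a_{z^\perp}$, and also of $a_z$ and $a_{y^\perp}$. Therefore $a_iF_z$ lies in $\ran a_{z^\perp}\cap\ran a_{y^\perp}$, and by symmetry so does $a_iF_y$. By (\ref{perp}) the subspaces
\[
Q_a=a_1F+a_2F,\qquad Q_b=b_1F+b_2F
\]
of $\C^N$ are orthogonal. Injectivity of $a$ and $b$ gives $\dim F\le2\dim Q_a$ and $\dim F\le2\dim Q_b$, so that
\begin{equation}
\dim F_z+\dim F_y\le\dim Q_a+\dim Q_b\le N .
\end{equation}
The same inequality holds for the pair $z^\perp,y^\perp$. Adding the two, we see that in at least one of the frames $(z,z^\perp)$ and $(y,y^\perp)$ the dimensions of the kernels sum to at most $N$. We adopt that frame, so that (\ref{rel}) holds together with
\begin{equation}
\dim\ker a_1+\dim\ker a_2\le N .
\label{kers}
\end{equation}

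Let $d_{ij}=\dim(\ker a_i\cap\ker b_j)$. The first relation in (\ref{rel}) says that the maps $(a_1,b_2)$ and $(b_1,-a_2)$ from $U$ to $\C^{2N}$ have orthogonal ranges. The second says the same of $(a_1,b_1)$ and $(b_2,a_2)$. Counting ranks,
\begin{equation}
2k-d_{12}-d_{21}\le2N,\qquad 2k-d_{11}-d_{22}\le2N .
\end{equation}
Since $\ker b_1\cap\ker b_2=0$, we have $d_{i1}+d_{i2}\le\dim\ker a_i$. The sum of the two inequalities, with (\ref{kers}), is then $4k\le5N$. We have proved:

\result{A}{If a spectral triple carries $N$ Weyl fermions, then $r(x)\ge11N/4$ almost everywhere. In particular $m_\rho\ge11N/4$ when $\Hs=L^2(E)$.}

We next assume (L), and for the moment do not use (\ref{weyl}). The symbol $\sigma(x,\xi)$ of $D$ is hermitian and linear in $\xi$. It commutes with $G$, so it induces a matrix $\sigma_\rho(x,\xi)$ of size $m=m_\rho$ on the multiplicity space of $\rho$.

Suppose that at one point $x$ this matrix is invertible for all $\xi\ne0$. Then $m$ is a multiple of four. This is a case of the theorem of Adams, Lax and Phillips \cite{ALP}, and we recall the classical argument by characteristic classes. The matrix $\sigma_\rho(x,\xi)+it$ is invertible for all $(\xi,t)\ne0$ in $\R^5$. It therefore trivializes $L\otimes_\R\C^m$, where $L$ is the tautological line bundle on $\R P^4$. The total Stiefel--Whitney class must be trivial:
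\[
(1+u)^{2m}=1\quad\mbox{in }\ \mathbb{Z}_2[u]/(u^5).
\]
For odd $m$ the left side contains $u^2$, and for $m\equiv2$ mod 4 it contains $u^4$. So $m\equiv0$ mod 4.

Assume then that some $m_\rho$ is not a multiple of four. At {\em every} $x$ there are a covector $\xi\ne0$ and a unit vector $v\in E_x$ with $\sigma(x,\xi)v=0$. We show, by a standard count of wave packets, that this violates the dimension axiom.

Work in a fixed chart with a unitary trivialization of $E$. Below, $c$ and $C$ are positive constants independent of the large integer $n$. Choose at least $cn^4$ disjoint coordinate balls of radius $2/n$ in a fixed compact part of the chart. At the centre $x_j$ of each, choose $\xi_j$ and $v_j$ as above, with $\xi_j$ of coordinate length one. In that ball use rotated and rescaled coordinates $y$, with $|y|<2$ and $y_1=n\,\xi_j\cdot(x-x_j)$. Let $\phi(y)$ be a fixed smooth function supported in $|y|<2$ and equal to one on $[-\frac12,\frac12]^4$. Consider the sections
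\begin{equation}
\Psi=\sum_j\phi(y)\,p_j(y_1)\,v_j,\qquad p_j(t)=\sum_{l=1}^n c_{jl}\,e^{2\pi ilt}.
\end{equation}
Integration over the unit cubes gives $\|\Psi\|^2\ge cn^{-4}\sum|c_{jl}|^2$, so these sections form a space of dimension at least $cn^5$.

In $D\Psi$, the terms where $p_j$ is not differentiated are bounded pointwise by $Cn|p_j|$. The remaining term is $-in\,\phi\,p_j'\,\sigma(x,\xi_j)v_j$. It is bounded by $C|p_j'|$, because $|\sigma(x,\xi_j)v_j|\le C/n$ on the ball. As $p_j$ has degree at most $n$,
\begin{equation}
\|D\Psi\|^2\le Cn^2\,n^{-4}\sum|c_{jl}|^2\le Cn^2\|\Psi\|^2 .
\end{equation}
The min--max principle gives ${\cal N}(\lambda)\ge c\lambda^5$ for large $\lambda$, contrary to (L).

For $N=1,2,3$ the smallest multiple of four not below $11N/4$ is $4N$. Combining this with (A), we conclude:

\result{B}{Under (L) every multiplicity $m_\rho$ is a multiple of four, whatever the fermionic action. If the triple carries $N\le3$ Weyl fermions in $\rho$, then $m_\rho\ge4N$.}

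The proof shows that ${\cal N}(\lambda)=o(\lambda^5)$ would be enough.

\subsection{The Standard Model}

Written in terms of left-handed fields, the minimal SM consists of three copies of the representations
\begin{equation}
(3,2)_{1/6},\quad(\bar3,1)_{-2/3},\quad(\bar3,1)_{1/3},\quad(1,2)_{-1/2},\quad(1,1)_{1},
\label{sm}
\end{equation}
whose dimensions add up to 15. Consider a triple with $\Hs=L^2(E)$ which carries three Weyl fermions in each of them. Any multiplet may equally be described by right-handed fields in the conjugate representation.

By (A) each of the five multiplicities is at least 9, and under (L) it is at least 12. A real structure maps the $\rho$ component of almost every fibre onto the $\bar\rho$ component, so $m_{\bar\rho}=m_\rho$. The representations (\ref{sm}) and their conjugates have ten different hypercharges, and so are pairwise inequivalent. Hence a real triple has
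\begin{equation}
\rank E\ge2\cdot15\cdot9=270,\qquad\mbox{and under (L)}\qquad\rank E\ge2\cdot15\cdot12=360 .
\label{count}
\end{equation}
Without $J$ the bounds are 135 and 180, still above the physical 90. The space of \cite{LMMS} has rank $4\cdot90=360$. {\em It is therefore the smallest possible among all real triples satisfying (L).}

Right-handed neutrinos raise the second bound in (\ref{count}) to 372, against the 384 of \cite{CCM}. We make no claim of optimality for that case.

The first part of (B) also explains why the projection of \cite{LMMS} cannot be made at the start. The range of their projector has $m_\rho=6$, so it supports no operator at all satisfying (L). The same multiplicity occurs in the undoubled space of \cite{BS}. The operator used there has a lorentzian symbol, while the symbol of its elliptic Wick rotation \cite{BSZ} exchanges weak doublets and singlets. By (B), no selfadjoint first order operator on that space has both a gauge invariant symbol and dimension four.

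\section{The Spectral Distance}

We now drop (L) and assume (M), with $N$ arbitrary. Write $\kappa=1/\cos\theta$ and suppose $0\le\theta<\pi/8$. Since $\iota_\pm$ are isometries,
\begin{equation}
K=\begin{pmatrix}1&X^*\\X&1\end{pmatrix},\qquad X=\iota_-^*\iota_+ .
\end{equation}
The matrix $X(x)$ measures the overlap between the fields and their conjugates. To bound it we use the angle $\angle(u,u')=\arccos{\rm Re}\langle u,u'\rangle$, which is a unitarily invariant distance on the unit sphere of a Hilbert space.

Fix a point $x_0$ and an orthonormal coframe $e_1,\dots,e_4$ near it. There are smooth functions $f_\mu$ with $\|df_\mu\|_\infty=1$ and $df_\mu(x_0)=e_\mu(x_0)$. Indeed, take a point $p$ a short distance $\ell$ behind $x_0$ on the geodesic in the direction $e_\mu$. Put $f_\mu=h(d(p,\cdot))$, where $0\le h'\le1$, $h'(\ell)=1$, and $h'$ is supported near $\ell$.

Given a small $\eta>0$, let $O$ be a neighbourhood of $x_0$ on which $e_\mu\cdot df_\mu\ge1-\eta$ for each $\mu$. The operators $t_\mu=T_{f_\mu}/\kappa$ are selfadjoint contractions. Their Halmos dilations \cite{Halmos}
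\begin{equation}
R_\mu=\begin{pmatrix}t_\mu&\sqrt{1-t_\mu^2}\\ \sqrt{1-t_\mu^2}&-t_\mu\end{pmatrix}
\end{equation}
are unitary on $\Hs\oplus\Hs$, and we identify $\Hs$ with the first summand.

Let $\psi$ and $\chi$ be unit vectors supported in $O$, and put $w_\mu=w(e_\mu)$. From (\ref{weyl}) and the Clifford relations,
\begin{equation}
{\rm Re}\langle\iota_-w_\mu\psi,R_\mu\iota_+\psi\rangle
=\frac1\kappa\int_M(e_\mu\cdot df_\mu)\,|\psi|^2\ge\frac{1-\eta}{\kappa}.
\end{equation}
The adjoint of (\ref{weyl}) gives the corresponding inequality for $\chi$. Defining $\theta_\eta$ by $\cos\theta_\eta=(1-\eta)/\kappa$, we obtain
\begin{equation}
\angle(R_\mu\iota_+\psi,\,\iota_-w_\mu\psi)\le\theta_\eta,\qquad
\angle(R_\mu\iota_-\chi,\,\iota_+w_\mu^*\chi)\le\theta_\eta .
\label{angles}
\end{equation}

To the pair $\Psi=(\psi,\chi)$ associate $\varphi(\Psi)=\angle(\iota_+\psi,\iota_-\chi)$. The pair $\gamma(e_\mu)\Psi=(w_\mu^*\chi,w_\mu\psi)$ again consists of unit vectors supported in $O$. The same unitary $R_\mu$ appears in both inequalities (\ref{angles}), so the triangle inequality gives
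\begin{equation}
|\varphi(\gamma(e_\mu)\Psi)-\varphi(\Psi)|\le2\theta_\eta .
\end{equation}
Apply this four times, once for each $\mu$. The final pair is $\pm\gamma_5\Psi=\pm(\psi,-\chi)$, whose angle is $\pi-\varphi(\Psi)$. Hence $|\pi-2\varphi(\Psi)|\le8\theta_\eta$. For $\eta$ so small that $\theta_\eta<\pi/8$, this means
\[
|{\rm Re}\langle\chi,X\psi\rangle|=|\cos\varphi(\Psi)|\le\sin4\theta_\eta .
\]
Since $X$ is a multiplication operator, $\|X(x)\|\le\sin4\theta_\eta$ almost everywhere in $O$. We cover $M$ by finitely many such neighbourhoods and let $\eta\to0$. The result is:

\result{C}{Under (M), with $\kappa=1/\cos\theta$ and $0\le\theta<\pi/8$, one has $\|X\|\le\sin4\theta$. Hence $K\ge1-\sin4\theta>0$ and $r(x)=4N$ almost everywhere.}

Thus $\iota K^{-1/2}$ embeds the full space of Dirac spinors $L^2(S\otimes\C^N)$ isometrically in $\Hs$. The bound of 360 in (\ref{count}) holds under this hypothesis as well.

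More generally, let $\rho$ occur $n_+$ times with one chirality and $n_-$ times with the other. Applying (C) to each chirality separately gives
\begin{equation}
m_\rho\ge4\max(n_+,n_-)=2(n_++n_-)+2|n_+-n_-| .
\end{equation}
The first term is the physical count. The second, the unavoidable excess, vanishes exactly when $\rho$ occurs in a vector-like way.

For $\kappa=1$ more can be said. Now $X=0$ and $\iota$ is an isometry. Consider
\[
\Delta_f=T_f\iota_+-\iota_-w(df)=(1-\iota_-\iota_-^*)\,T_f\iota_+ ,
\]
which by (M) satisfies
\begin{equation}
\|\Delta_f\psi\|^2\le\int_M\left(\|df\|_\infty^2-|df|^2\right)|\psi|^2 .
\label{defect}
\end{equation}
Fix $\psi$ and a smooth $f$ with $\|df\|_\infty\le1$. We approximate $f$ by functions for which the right side of (\ref{defect}) is small.

For a finite $\epsilon$-net $Z\subset M$ put $g(x)=\min_{p\in Z}\,(f(p)+d(p,x))$. This function is 1-Lipschitz, satisfies $f\le g\le f+2\epsilon$, and has $|dg|=1$ almost everywhere. On a compact riemannian manifold, every 1-Lipschitz function is a uniform limit of smooth functions $g_l$ with $\|dg_l\|_\infty\le1+1/l$ \cite{GW}. Then $|\psi|\,dg_l\to|\psi|\,dg$ weakly in $L^2$, so that $\liminf\int|dg_l|^2|\psi|^2\ge\|\psi\|^2$.

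Letting $\epsilon\to0$ and choosing $l$ large for each $\epsilon$, we obtain smooth $f_n\to f$ uniformly, with $\|df_n\|_\infty\le2$ and, by (\ref{defect}), $\|\Delta_{f_n}\psi\|\to0$. For $u,u'$ in the domain of $D$,
\[
\langle u',T_{f_n}u\rangle=i\langle Du',f_nu\rangle-i\langle f_nu',Du\rangle\ \longrightarrow\ \langle u',T_fu\rangle .
\]
The $T_{f_n}$ are uniformly bounded, so they converge weakly to $T_f$. Therefore $\Delta_f\psi=0$. The argument is the same with the chiralities exchanged, and we conclude:

\result{D}{Under (M) with $\kappa=1$, the map $\iota$ is an isometry and $T_f\,\iota=\iota\,(\gamma(df)\otimes1)$ for every $f$.}

The range of $\iota$ is thus a copy of $L^2(S)\otimes\C^N$ which reduces all the $f$ and all the $[D,f]$. If $\iota$ maps smooth spinors into the domain of $D$, then $D\iota-\iota(\dirac\otimes1)$ commutes with the functions. In this sector the form (\ref{product}) is forced, up to terms without derivatives.

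The closest earlier result is the reconstruction theorem of \'Ca\'ci\'c \cite{Cacic}, based on that of Connes \cite{Rec}. It recovers the manifold as well, but assumes regularity, the first order condition, a form of orientability and a Dirac type condition. None of these is used in (D).

\section{Models with fewer mirror states}

We now show that the bounds are sharp. Let $M$ be a flat torus with its trivial spin structure, and let $\sigma(\xi)$ be a constant hermitian matrix, linear in $\xi$ and invertible for $\xi\ne0$. By Fourier analysis, $D=\sigma(-i\partial)$ defines a spectral triple satisfying (L), with $T_f=\sigma(df)$.

We take constant isometries $\iota_\pm$. Then (M) holds with $\kappa=\max_{|\xi|=1}\|\sigma(\xi)\|$, and the Weyl action is reproduced exactly if
\begin{equation}
\iota_-^*\,\sigma(\xi)\,\iota_+=w(\xi)\otimes1_N .
\label{flat}
\end{equation}
A gauge representation is included by tensoring with $V_\rho$. We write $\Gamma(\xi)$ for a second set of Dirac matrices, acting on an auxiliary $\C^4$.

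The first example has $N=4$. Put $\tilde w=w(\xi)\otimes1_2$, and on $\C^4\oplus\C^4\oplus\C^4$ define
\begin{equation}
\sigma(\xi)=\begin{pmatrix}\Gamma(\xi)&\tilde w^*&0\\ \tilde w&0&\tilde w^*\\0&\tilde w&0\end{pmatrix}.
\label{chain}
\end{equation}
Let $\iota_+$ be the inclusion of the first two summands and $\iota_-$ that of the last two. Then (\ref{flat}) holds. If $\sigma(\xi)(u_1,u_2,u_3)=0$ with $\xi\ne0$, the third, first and second rows give in turn $u_2=0$, $u_1=0$ and $u_3=0$.

Four Weyl fermions thus fit in 12 components. Adding ordinary Dirac spinors gives $4N-4$ components for every $N\ge4$, so {\em the range $N\le3$ in (B) is optimal}.

The first order condition in (B) is also needed. Replace $\tilde w$ by $w(\xi)$ and $\Gamma(\xi)$ by $|\xi|\,1_2$ in (\ref{chain}). This gives an elliptic pseudodifferential operator of order one, hence again a spectral triple, with 6 components for $N=2$. Adding one Dirac spinor gives 10 components for $N=3$.

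The other examples use the K\"ahler--Dirac description of four spinors by differential forms \cite{BJ}. On $\Lambda=\bigoplus_{p=0}^4\Lambda^p\C^4$, let $\varepsilon(\xi)$ be exterior multiplication. The matrices $\gamma(\xi)=\varepsilon(\xi)+\varepsilon(\xi)^*$ identify $\Lambda$ with $S\otimes\C^4$, and $\gamma_5$ maps $\Lambda^p$ onto $\Lambda^{4-p}$. Let $\Pi_p$ be the projector on $\Lambda^p$, and let $\tau_p(\xi)$ be the part of $\gamma(\xi)$ which connects $\Lambda^p$ with $\Lambda^{p+1}$. Then
\begin{equation}
\gamma(\xi)=\sum_{p=0}^3\tau_p(\xi),\qquad\gamma_5\Pi_p\gamma_5=\Pi_{4-p},\qquad\gamma_5\tau_p\gamma_5=-\tau_{3-p}.
\end{equation}
Choose angles $\alpha_0,\dots,\alpha_4\in[0,\pi/2]$ with $\alpha_p+\alpha_{4-p}=\pi/2$ and $|\alpha_{p+1}-\alpha_p|<\pi/2$, and set
\begin{equation}
j=\sqrt2\sum_p\cos\alpha_p\,\Pi_p,\qquad
\sigma(\xi)=\sum_ps_p\,\tau_p(\xi),\qquad s_p=\frac1{\cos(\alpha_{p+1}-\alpha_p)} .
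\end{equation}
Let $\iota_\pm$ be the restrictions of $j$ to the two eigenspaces of $\gamma_5$. The Gram matrix is
\[
K=j^2=1+\sum_p\cos2\alpha_p\,\Pi_p .
\]
The last sum anticommutes with $\gamma_5$. Hence the $\iota_\pm$ are isometries, and $\|X\|=\max_p|\cos2\alpha_p|$.

The left side of (\ref{flat}) is the off-diagonal block of $j\sigma j$, which is determined by the part of $j\sigma j$ anticommuting with $\gamma_5$. Since $s_{3-p}=s_p$, that part is
\begin{equation}
\sum_ps_p\,(\cos\alpha_p\cos\alpha_{p+1}+\sin\alpha_p\sin\alpha_{p+1})\,\tau_p(\xi)=\gamma(\xi).
\end{equation}
So (\ref{flat}) holds with $N=4$. For unit $\xi$, the space $\Lambda$ splits into orthogonal planes spanned by $\omega$ and $\xi\wedge\omega$, with $\omega\in\Lambda^p(\xi^\perp)$. On such a plane $\sigma(\xi)$ has eigenvalues $\pm s_p$. Thus $\sigma(\xi)$ is invertible and $\kappa=\max_ps_p$.

Take first $\alpha_p=\pi/4+(p-2)\theta$, with $0\le\theta\le\pi/8$. Then $\kappa=1/\cos\theta$ and $\|X\|=\sin4\theta$, so {\em the inequality in (C) is attained for every $\theta$}. At $\theta=\pi/8$ the map $j$ annihilates $\Lambda^4$, and $r=15$ instead of 16.

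Take next $(\alpha_p)=(0,0,\pi/4,\pi/2,\pi/2)$. Then $j$ annihilates $\Lambda^3$ and $\Lambda^4$, and $r=1+4+6=11$. This is equality in (A).

It remains to discard the unused components from $\Hs$ itself. In the last two cases the range of $j$ is $E_q=\bigoplus_{p\le q}\Lambda^p$, with $q=3$ and $q=2$ respectively. The compression $\sigma_q$ of $\sigma$ to $E_q$ still satisfies (\ref{flat}). For unit $\xi$ its kernel is $\Lambda^q(\xi^\perp)$, and its other eigenvalues have modulus at least one. To remove the kernel we take four copies and define on $E_q\otimes\C^4$
\begin{equation}
\hat\sigma(\xi)=\sigma_q(\xi)\otimes1+\delta\,Y\otimes\Gamma(\xi),\qquad
Y=\sum_{p\in\{q,\,4-q\}}\frac{\Pi_p}{2\cos^2\alpha_p},
\end{equation}
with $0<\delta\|Y\|<1$. The operator $jYj$ commutes with $\gamma_5$, so the new term does not contribute to (\ref{flat}), which now holds with $N=16$.

On the eigenspaces of $\Gamma(\xi)$, for unit $\xi$, we have $\hat\sigma=\sigma_q\pm\delta Y$. The matrix $Y$ is a positive multiple of the identity on the kernel of $\sigma_q$, and so preserves this kernel and its orthogonal complement. It follows that $\hat\sigma(\xi)$ is invertible on both. Moreover $\kappa\le\max_ps_p+\delta\|Y\|$. We conclude:

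\result{E}{There is a triple satisfying (L) which carries 16 Weyl fermions on a bundle of rank $44=11\cdot16/4$. For every $\kappa>1/\cos(\pi/8)$ there is one satisfying (L) and (M) which carries 16 Weyl fermions on a bundle of rank $60<64$.}

These models mix rotations with flavour. They show that the constants are optimal, and we do not propose them as physical theories.

\section{Conclusions}

We have shown that the mirror states found in \cite{LMMS} are not an effect of the tensor product. They follow from the selfadjointness of $D$ and the form of the Weyl action. In any euclidean spectral triple at least three eighths of them survive, and this fraction is optimal. All of them survive if $D$ reproduces the metric within about eight per cent. With at most three generations, all of them also survive if $D$ is of first order and of dimension four. Under either condition the search for a smaller Hilbert space for the minimal SM has a negative answer: with a real structure, 360 components are necessary and sufficient.

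These results concern the space on which $D$ acts. They do not imply that mirror particles propagate, and they are compatible with the prescriptions of \cite{Barrett,Connes06,DKL}, which remove them from the action. They show that some such prescription is needed as long as one starts from a euclidean triple. They do not apply to Krein spaces, where $D$ is not selfadjoint for a positive scalar product.

We have not determined the exact minimum for every $N$. In particular, for three generations and with neither (L) nor (M), we know only that it is 9 or 10 components per gauge index, against the physical 6.

\end{document}
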